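\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\sop}{\sigma_{\rm opt}}

\begin{document}

\title[Optimal waste-recycling]{How much can waste-recycling improve the multi-proposal Metropolis-Hastings algorithm?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Waste-recycling (WR) estimators use the proposals that the Metropolis-Hastings algorithm rejects. Delmas and Jourdain showed that the usual WR estimator can increase the asymptotic variance. In this paper, we determine the best possible use of the proposals, on a general state space and with any number of proposals per step, when the proposal kernel is accessed through its samples and their acceptance ratios. We compute the smallest asymptotic variance over all estimators, in the local minimax sense, and we give an explicit estimator which attains it. This variance does not depend on the acceptance rule, so Peskun's ordering disappears under optimal recycling. It is at most the Metropolis variance and, up to an additive term, at least half of it. We also prove that every nontrivial recycling formula computed on a sliding window is sometimes worse than the plain Metropolis average. Last, we compute the smallest variance over all adaptive algorithms built on the same proposal kernel, splitting methods included, and we show that umbrella sampling with optimal recycling comes arbitrarily close to it.
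\end{abstract}

\maketitle

\section{Introduction}

The Metropolis-Hastings algorithm estimates the mean $\langle\pi,f\rangle$ of a function $f$ by its average $I_n(f)$ along a Markov chain with invariant law $\pi$. At each step, one or several states are proposed, and the next state is selected among them and the current one. The proposals account for most of the computing time, and most of them are rejected. The error is usually measured by the asymptotic variance $\sigma(f)^2$ of $I_n(f)$. For this criterion and a single proposal, Peskun \cite{peskun} proved that the Metropolis acceptance rule is the best one. In particular, it is better than the Boltzmann (or Barker) rule.

Waste-recycling (WR) gives every proposal a weight in the average. It goes back to Ceperley, Chester and Kalos \cite{cck}, and Frenkel \cite{f04,f06} argued that it improves essentially any Monte Carlo scheme. Delmas and Jourdain \cite{dj} proved that WR always helps the Boltzmann algorithm, but can hurt the Metropolis algorithm. They embedded it in a family of control variates, whose best member requires the solution of a Poisson equation. They left open the case of Frenkel's variant, where the weights differ from the acceptance probabilities. The lack of a guarantee is still an issue for multi-proposal methods \cite{ghkm}. The known estimators with a guaranteed gain need more than the run itself: proposal densities \cite{cr}, additional proposals \cite{dr}, or expectations under the transition kernel \cite{mw,dk}. See \cite{rr} for a survey. To our knowledge, it was not known how much information the rejected proposals contain, nor how to extract all of it.

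We answer these two questions for methods which use the proposal kernel as a black box, that is, through the proposed states and their acceptance ratios. Section \ref{sec:did} presents the answers on a finite state space. The main results are the following.
\begin{itemize}
\item[-] Theorem \ref{th:main} gives the smallest variance $\sigma_*(f)^2$ over all estimators computed from the run, and an explicit estimator which attains it. The value is the same for all acceptance rules. By Proposition \ref{pr:comp}, the gain over the Metropolis algorithm is at most a factor two, up to an additive term. The WR estimator of the Boltzmann algorithm is always within a factor two of the optimum.
\item[-] Theorem \ref{th:fixed} shows that a guaranteed gain cannot come from a fixed formula. Whatever the acceptance rule, a consistent sliding-window average which is not essentially $I_n(f)$ is sometimes worse than the plain Metropolis average. This settles the case left open in \cite{dj}.
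\item[-] Theorem \ref{th:all} gives the smallest variance $\sop(f)^2$ over all algorithms which draw proposals from states of their choice. It is approached by umbrella sampling \cite{tv} followed by optimal recycling. Branching, restarts and history-dependent selection bring nothing more.
\end{itemize}

The idea of treating a Monte Carlo computation as a statistical problem, in which part of the specification is regarded as unknown, is due to Kong et al. \cite{kong}. Information bounds were computed for Gibbs samplers by Greenwood, McKeague and Wefelmeyer \cite{gmw}, and for reversible chains in \cite{gw}. The new feature here is that the acceptance ratios are observed. The number $\sigma_*(f)^2$ already appears in \cite{dj}, as the variance of an ideal control variate for the Boltzmann chain. We show that it is a bound for all chains and all estimators, and that it can be reached without knowing that control variate. Our control variates are of the type considered in \cite[Section 6.2]{dj} and \cite{ht}. Fitting their coefficients through a Dirichlet form is an idea used in \cite{dk,brosse}.

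The closest precedents of Theorem \ref{th:all} concern restricted classes of methods. Webber, Aristoff and Simpson \cite{was} found the best variance of weighted ensemble averages for a given Markov kernel. Pozza and Zanella \cite{pz} bounded the spectral gap of multi-proposal chains.

The black-box restriction matters: on a fixed state space, an explicit proposal density can be exploited to do better \cite{rs,adt}. We show in Section \ref{sec:other} that even complete knowledge of the proposal kernel gives no gain which is uniform in the size of the state space.

\section{Didactic presentation of the results}
\label{sec:did}

In this section $E$ is finite and $\pi$ is a positive probability on $E$. We write $\langle\nu,g\rangle$ for the integral of $g$ under $\nu$, and $f_0=f-\langle\pi,f\rangle$.

\subsection{The multi-proposal algorithm}
We use the formalism of \cite{dj}. From the state $x$, a set $A\ni x$ is proposed with probability $\cQ(x,A)$. The \emph{weights} of $A$ are
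\[
r_A(x)=\frac{\pi(x)\cQ(x,A)}{\sum_{z\in A}\pi(z)\cQ(z,A)},\qquad x\in A.
\]
The next state $y\in A$ is selected with probability $\kappa(x,A,y)$, where
\begin{equation}\label{eq:bal}
r_A(x)\kappa(x,A,y)=r_A(y)\kappa(y,A,x).
\end{equation}
The Boltzmann and Metropolis rules are given, for $y\neq x$, by
\[
\kappa^B(x,A,y)=r_A(y),\qquad
\kappa^M(x,A,y)=\frac{r_A(y)}{1-\min(r_A(x),r_A(y))}.
\]
With a single proposal, $A=\{x,y\}$ and $r_A(y)/r_A(x)$ is the Hastings ratio. These are then the usual rules.

Step $k$ draws $A_k$ from $\cQ(X_{k-1},\cdot)$ and $X_k$ from $\kappa(X_{k-1},A_k,\cdot)$. The transition matrix $P$ of $X$ is reversible for $\pi$, and we assume that it is irreducible. We denote it by $P^B$ when $\kappa=\kappa^B$. For a function $g$ of $(x,A)$, or of one of these variables, we set
\[
I_n(g)=\frac1n\sum_{k=1}^n g(X_{k-1},A_k).
\]
The plain average is $I_n(f)$. The WR estimator of the Boltzmann algorithm is $\frac1n\sum_{k=1}^n\langle r_{A_k},f\rangle$.

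\subsection{Optimal WR}
Let $F^B$ solve $F^B-P^BF^B=f_0$. We use this Poisson equation even when the chain is run with another rule. Set
\[
\sigma_*(f)^2=\langle\pi,f_0F^B\rangle-\langle\pi,f_0^2\rangle .
\]
With $h(A)=\langle r_A,F^B\rangle$, we have
\[
f(X_{k-1})+\langle r_{A_k},F^B\rangle-F^B(X_{k-1})
=\langle\pi,f\rangle+\Big(h(A_k)-\E[h(A_k)|X_{k-1}]\Big).
\]
The last term is a martingale increment with variance $\sigma_*(f)^2$ in equilibrium, whatever $\kappa$ is. It is also the derivative of a log-likelihood. Indeed, multiply $\pi(x)\cQ(x,A)$ by $1+th(A)$ and normalize. This changes the mean of $f$ but none of the weights, so $t$ can only be detected from the frequencies of the proposed sets. The average of the left-hand side therefore achieves equality in the Cram\'er-Rao inequality for $t$. What remains is to learn $F^B$ from the run.

Below, the \emph{risk} is the local minimax form of the asymptotic variance, defined in \eqref{eq:risk}. Some notion of this kind is needed to exclude estimators which guess the answer.

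\begin{prop}\label{pr:did}
For every rule $\kappa$, the smallest risk of an estimator computed from the run is $\sigma_*(f)^2$. It is attained by the estimator \eqref{eq:est}. Moreover:
\begin{itemize}
\item[i)] For the Metropolis rule, $\frac12\big(\sigma(f)^2-\Var_\pi(f)\big)\leq\sigma_*(f)^2\leq\sigma(f)^2$.
\item[ii)] The WR estimator of the Boltzmann algorithm has asymptotic variance at most $2\sigma_*(f)^2$.
\end{itemize}
\end{prop}

This follows from Theorem \ref{th:main} and Proposition \ref{pr:comp}.

\begin{exa}\label{ex:dj}
Consider the single-proposal Metropolis chain, and let $F-PF=f_0$. Suppose that $F(x)=F(y)$ for every possible proposal from $x$ to $y$ whose Hastings ratio differs from $1$. Then $F^B=2F$, and $\sigma_*(f)^2=\sigma(f)^2$. The three-state counter-example of \cite[Section 5.2]{dj} has this property. Hence no use of the rejected proposals can improve on the plain average in that example.
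\end{exa}

In Section \ref{sec:fixed} we embed any given problem in one of this type. This is why no fixed recycling formula can be safe.

\subsection{Changing the algorithm}
A rejected state can also be used as a starting point for new proposals. More generally, one may draw each proposal set from any state seen so far.

\begin{prop}
Over all such algorithms, the infimum of the risk is the square of
\[
\sop(f)=\sup\Big\{\sum_{x,A}\pi(x)\cQ(x,A)h(A)f_0(x)\;;\ \Var_{\cQ(x,\cdot)}(h)\leq 1\text{ for all }x\in E\Big\}.
\]
The infimum is unchanged if one only allows a single Boltzmann chain with a biased target, followed by optimal recycling and reweighting.
\end{prop}

This is the finite case of Theorem \ref{th:all}.

\section{Main result for general multi-proposal algorithms}
\label{sec:main}

Let $E$ be a standard Borel space. We equip the set of its nonempty finite subsets with the $\sigma$-field induced by finite sequences. An \emph{instance} is a pair $(\pi,\cQ)$, where $\pi$ is a probability on $E$ and $\cQ$ is a kernel such that $\cQ(x,\cdot)$ is carried by the sets containing $x$. The weights are defined by the disintegration
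\[
\mu(dx,dA):=\pi(dx)\cQ(x,dA)=N(dA)\,r_A(dx),
\]
of which we fix a version. Given a kernel $\kappa$ satisfying \eqref{eq:bal}, the chain is defined as in Section \ref{sec:did}, with $X_0$ of law $\pi$. Both $(X_{k-1},A_k)$ and $(X_k,A_k)$ have law $\mu$. We assume throughout that $f\in L^2(\pi)$ and that
\begin{equation}\label{eq:irr}
\pi\ll\sum_{k\geq1}2^{-k}P^k(x,\cdot)\quad\text{for $\pi$-a.e. }x.
\end{equation}
This is equivalent to Harris recurrence on an absorbing set of full measure \cite{mt}.

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and the norm of $L^2(\mu)$. The letter $\psi$ always stands for a function of $x$, and $h$ for a function of $A$. The orthogonal projections on these two subspaces of $L^2(\mu)$ are
\[
\cQ g(x)=\int\cQ(x,dA)g(x,A),\qquad Bg(A)=\sum_{y\in A}r_A(y)g(y,A).
\]
Thus $P^B\psi=\cQ B\psi$. We set $D\psi=B\psi-\psi$ and
\[
\cE(\psi)=\|D\psi\|^2=(\psi,\psi-P^B\psi),\qquad \cE_P(\psi)=(\psi,\psi-P\psi).
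\]
We also set $v_h(x)=\Var_{\cQ(x,\cdot)}(h)$, so that $\langle\pi,v_h\rangle=\|h-\cQ h\|^2$. The optimal variance will be
\begin{equation}\label{eq:sstar}
\sigma_*(f)^2=\sup_{\psi\in L^2(\pi)}\big\{2(f_0,\psi)-\cE(\psi)\big\}-\|f_0\|^2\in[0,\infty].
\end{equation}
It does not involve $\kappa$, and it agrees with the expression of Section \ref{sec:did} when $F^B$ exists.

\subsection{Algorithms and their risk}
An \emph{algorithm} with budget $n$ receives $X_0$ with law $\pi$. For $k=1,\dots,n$, it chooses a state $x_k$ and receives a set $A_k$ drawn from $\cQ(x_k,\cdot)$. The state $x_k$ is either $X_0$ or a point of positive weight in one of $A_1,\dots,A_{k-1}$. The algorithm then returns a number $T_n$. Its choices and its output are arbitrary measurable functions of the past and of independent random variables. They may depend on $n$, on $f$ and on the whole family of weights $r$.

We say that the algorithm \emph{samples} $\pi$ if $\frac1n\sum_k v(x_k)\to\langle\pi,v\rangle$ in probability for every bounded measurable $v$. Any estimator computed from the Metropolis-Hastings run is of this kind, with $x_k=X_{k-1}$.

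Let $h$ be bounded and centered under $N$. For small $t$, the measure $(1+th)\mu$ corresponds to the instance
\begin{equation}\label{eq:pert}
\pi_{th}=(1+t\cQ h)\pi,\qquad
\cQ_{th}(x,dA)=\frac{1+th(A)}{1+t\cQ h(x)}\cQ(x,dA).
\end{equation}
It has the same weights as $(\pi,\cQ)$, and $\langle\pi_{th},f\rangle=\langle\pi,f\rangle+t(h,f_0)$. Write $\E_{th}$ for the expectation when the algorithm is run on this instance. The \emph{risk} of $T=(T_n)$ at $(\pi,\cQ)$ is
\begin{equation}\label{eq:risk}
\cR(T)=\sup_{h,\,M<\infty}\ \liminf_{n\to\infty}\ \sup_{|t|\leq n^{-1/2}}
\E_{th}\Big[\min\Big(M,\,n\big(T_n-\langle\pi_{th},f\rangle\big)^2\Big)\Big].
\end{equation}
If $\sqrt n(T_n-\langle\pi_{th},f\rangle)$ has the same limit $\cn(0,s^2)$ along all these perturbations, then $\cR(T)=s^2$. Our lower bounds remain valid for algorithms designed with knowledge of $(\pi,\cQ)$, provided that they are not told $t$.

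\subsection{The estimator and the main theorem}
Fix functions $\phi_1,\phi_2,\dots$ on $E$, bounded by $1$, whose span is dense in $L^2(\pi)$. The indicator functions of a countable generating algebra will do for every $\pi$. For $p=p_n$, let $\phi=(\phi_1,\dots,\phi_p)^\top$ and
\[
\hat\Gamma_{ij}=\frac1n\sum_{k=1}^n\Cov_{r_{A_k}}(\phi_i,\phi_j),\quad
\hat c=I_n(f\phi)-I_n(f)I_n(\phi),\quad
\hat b=\big(\hat\Gamma+p^{-1}{\rm Id}\big)^{-1}\hat c.
\]
The estimators of $\langle\pi,f\rangle$ and of its variance are
\begin{equation}\label{eq:est}
\hat I_n(f)=I_n(f)+\hat b^\top I_n(D\phi),\qquad
\hat\sigma_n(f)^2=\hat b^\top\hat c-I_n(f^2)+I_n(f)^2 .
\end{equation}
The first one is linear in $f$, and it never evaluates $f$ at a rejected state. With at most $K$ proposals per step, it costs $O(nKp^2+p^3)$ operations.

For the upper bound, we assume that there is a finite $C$ such that
\begin{equation}\label{eq:H}
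\cE(\psi)\leq C\,\cE_P(\psi)\quad\text{for all }\psi\in L^2(\pi).
\end{equation}
This holds with $C=1$ for $\kappa^B$, and for $\kappa^M$ since $\kappa^M\geq\kappa^B$ off the diagonal. It holds for any rule if $P$ has a spectral gap, since $\cE(\psi)\leq\Var_\pi(\psi)$. Last, let
\[
\varepsilon_n=n^{-1/2}+\sup_{|\psi|\leq1}\E\big[(I_n(\psi)-\langle\pi,\psi\rangle)^2\big]^{1/2}.
\]
We have $\varepsilon_n\to0$, because under \eqref{eq:irr} the Ces\`aro means of $P^k(x,\cdot)$ converge to $\pi$ in total variation for a.e.\ $x$ \cite[Chapter 13]{mt}.

\begin{theo}\label{th:main}$ $
\begin{itemize}
\item[$(i)$] Every algorithm which samples $\pi$ satisfies $\cR(T)\geq\sigma_*(f)^2$.
\item[$(ii)$] Assume \eqref{eq:H} and $\sigma_*(f)<\infty$. Let $p_n\to\infty$ with $p_n^5\varepsilon_n\to0$. Then
\[
\sqrt n\big(\hat I_n(f)-\langle\pi,f\rangle\big)\xrightarrow[n\to\infty]{(d)}\cn(0,\sigma_*(f)^2),
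\]
the risk of $\hat I_n(f)$ is $\sigma_*(f)^2$, and $\hat\sigma_n(f)^2\to\sigma_*(f)^2$ in probability.
\end{itemize}
\end{theo}

The single choice $p_n=\lceil\log n\rceil$ works whenever $\varepsilon_n$ decays polynomially, for instance under a spectral gap. The condition $\sigma_*(f)<\infty$ holds as soon as $I_n(f)$ has a finite asymptotic variance, by Proposition \ref{pr:comp}. We need three lemmas.

\begin{lem}\label{le:dual}
We have
\begin{equation}\label{eq:dual}
\sigma_*(f)^2=\sup_h\big\{2(h,f_0)-\|h-\cQ h\|^2\big\},
\end{equation}
where $h$ ranges over $L^2(N)$, or over the bounded centered functions. If this is finite, there is $G$ in the closure of $\{D\psi;\psi\in L^2(\pi)\}$ such that $(G,D\psi)=(f_0,\psi)$ for all $\psi$. The function $g_*=f_0+G$ satisfies
\begin{equation}\label{eq:gstar}
\cQ g_*=0,\qquad Bg_*=Bf_0,\qquad\|g_*\|^2=\|G\|^2-\|f_0\|^2=\sigma_*(f)^2.
\end{equation}
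\end{lem}

\begin{proof}
For all $h$ and $\psi$,
\[
2(h,f_0)-\|h-(\psi-f_0)\|^2=2(\psi,f_0)-\|h-\psi\|^2-\|f_0\|^2.
\]
Maximizing the left-hand side first in $\psi$ gives \eqref{eq:dual}. Maximizing the right-hand side first in $h$ gives \eqref{eq:sstar}. The restriction to bounded centered $h$ follows by density and invariance under constant shifts.

If the supremum in \eqref{eq:sstar} is finite, then $D\psi\mapsto(f_0,\psi)$ is a well-defined bounded linear form. It is represented by some $G$, and the supremum equals $\|G\|^2$. Since $BD\psi=0$, we have $BG=0$. Hence $(f_0,\psi)=(G,D\psi)=-(\cQ G,\psi)$, that is $\cQ G=-f_0$. This gives \eqref{eq:gstar}.
\end{proof}

The next bound does not involve the mixing time of the chain.

\begin{lem}\label{le:flux}
Assume \eqref{eq:H}. If $g\in L^2(\mu)$ and $Bg=0$, then $n\E[I_n(g)^2]\leq(1+\sqrt{2C})^2\|g\|^2$.
\end{lem}

\begin{proof}
Let $u=\cQ g$. The terms of $I_n(g-u)$ are martingale increments, so $n\E[I_n(g-u)^2]\leq\|g\|^2$. Let $e_u$ be the spectral measure of $u$ for $P$. As in \cite{kv}, we use the identity
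\begin{equation}\label{eq:spec}
\int\frac{e_u(d\lambda)}{1-\lambda}=\sup_\psi\big\{2(u,\psi)-\cE_P(\psi)\big\}.
\end{equation}
Since $(u,\psi)=-(g,D\psi)\leq\|g\|\sqrt{C\cE_P(\psi)}$, this quantity is at most $C\|g\|^2$. Finally,
\[
n\E[I_n(u)^2]=\int\frac1n\sum_{i,j=1}^n\lambda^{|i-j|}\,e_u(d\lambda)\leq\int\frac{2\,e_u(d\lambda)}{1-\lambda}\leq2C\|g\|^2.\qedhere
\]
\end{proof}

We shall use the H\'ajek-Le Cam theorem in the following form \cite[Theorem 3.11.5]{vw}. Suppose that the log-likelihood ratios of experiments indexed by $u\in\R$ are $u\Delta_n-u^2J/2+o_P(1)$, where $\Delta_n$ converges in law to $\cn(0,J)$ under $u=0$ and $J>0$. Suppose that the quantity to estimate is $\theta_n(u)=\theta+cu/\sqrt n$. Then, for any estimators and $\ell(z)=\min(M,z^2)$,
\begin{equation}\label{eq:lam}
\sup_{I\subset\R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{u\in I}\E_u\big[\ell\big(\sqrt n(T_n-\theta_n(u))\big)\big]\geq\E\big[\ell(\cn(0,c^2/J))\big].
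\end{equation}

\begin{lem}\label{le:lan}
Consider any algorithm. All hypotheses refer to the instance $(\pi,\cQ)$.
\begin{itemize}
\item[$(i)$] Let $h$ be bounded and $J>0$. If $\frac1n\sum_kv_h(x_k)\leq J+o_P(1)$, then $\cR(T)\geq(h,f_0)^2/J$.
\item[$(ii)$] Let $w(x)$ be bounded above and below by positive constants. Suppose that $\frac1n\sum_kq(x_k,A_k)\to(w,q)$ in probability for all $q\in L^1(\mu)$, and that
\[
T_n=\langle\pi,f\rangle+\frac1n\sum_{k=1}^ng(x_k,A_k)+o_P(n^{-1/2}),
\]
where $g\in L^2(\mu)$, $\cQ g=0$ and $B(wg)=Bf_0$. Then $T_n$ is asymptotically normal with variance $(wg,g)$, and $\cR(T)=(wg,g)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $h$ is centered. Let $s_k=h(A_k)-\cQ h(x_k)$ and $J_n=\frac1n\sum_kv_h(x_k)$. The choices of the algorithm cancel in the likelihood ratio of the instance \eqref{eq:pert}, which is
\begin{equation}\label{eq:lr}
\big(1+t\cQ h(X_0)\big)\prod_{k=1}^n\frac{1+th(A_k)}{1+t\cQ h(x_k)}.
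\end{equation}
Take $t=u/\sqrt n$ with $u$ bounded, and expand the logarithm to second order. The variables $h(A_k)^2-\cQ h(x_k)^2-v_h(x_k)$ are bounded martingale increments, so the logarithm equals
\begin{equation}\label{eq:lan}
\frac u{\sqrt n}\sum_{k=1}^ns_k-\frac{u^2}2J_n+o_P(1).
\end{equation}

For $(i)$, set $a_n=\sqrt{(J-J_n)_+}$. After the run, give the algorithm $n$ additional observations $Z_k$, conditionally independent with law $\cn(ta_n,1)$. It is free to ignore them. The log-likelihood ratio becomes $u\Delta_n-\frac{u^2}2\max(J,J_n)+o_P(1)$, with
\[
\Delta_n=n^{-1/2}\Big(\sum_ks_k+a_n\sum_kZ_k\Big).
\]
This is a sum of $2n$ martingale increments with bracket $\max(J,J_n)\to J$. The Lindeberg condition holds because $s_k$ and $a_n$ are bounded. Hence $\Delta_n$ converges in law to $\cn(0,J)$, and \eqref{eq:lam} applies with $c=(h,f_0)$. Any finite set $I$ is brought into $[-1,1]$ by rescaling $h$. Letting $M\to\infty$ gives $(i)$.

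For $(ii)$, the ergodic hypothesis gives the convergence of the brackets and the Lindeberg condition for the martingale $n^{-1/2}\sum_k(g(x_k,A_k),s_k)$. Its limit is Gaussian, with covariance $(wg,h-\cQ h)=(wg,h)=(f_0,h)$ between the two components. Let $t=u_n/\sqrt n$ with $u_n\to u$. By \eqref{eq:lan} and Le Cam's third lemma, $\sqrt n(T_n-\langle\pi,f\rangle)$ converges under the perturbed instances to $\cn(u(f_0,h),(wg,g))$. The shift is exactly that of $\sqrt n\langle\pi_{th},f\rangle$. So $\sqrt n(T_n-\langle\pi_{th},f\rangle)$ converges to $\cn(0,(wg,g))$ along every such sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For bounded $h$ and $J>\langle\pi,v_h\rangle$, Lemma \ref{le:lan} gives $\cR(T)\geq(h,f_0)^2/J\geq2(h,f_0)-J$. Part $(i)$ follows from \eqref{eq:dual}.

For $(ii)$, let $\Gamma_{ij}=(D\phi_i,D\phi_j)$, $c_j=(f_0,\phi_j)$, $b=(\Gamma+p^{-1}{\rm Id})^{-1}c$ and $\psi_p=b^\top\phi$. By Lemma \ref{le:dual}, $b$ minimizes
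\[
\beta\longmapsto\|\beta^\top D\phi-G\|^2+|\beta|^2/p\qquad\text{on }\R^p.
\]
Comparing with $\beta=0$ gives $|b|\leq\sqrt p\,\|G\|$. Comparing with a fixed finite combination of the $\phi_j$, and using density, gives $\|D\psi_p-G\|\to0$ as $p\to\infty$. We write
\begin{equation}\label{eq:dec}
\hat I_n(f)-\langle\pi,f\rangle=I_n(g_*)+I_n(D\psi_p-G)+(\hat b-b)^\top I_n(D\phi).
\end{equation}
By Lemma \ref{le:flux}, the second term is $o_P(n^{-1/2})$, and $|I_n(D\phi)|=O_P(\sqrt{p/n})$.

It remains to bound $\hat b-b$. The entry $\hat\Gamma_{ij}$ is $I_n(q)$ for a function $q(A)$ bounded by $1$, with mean $\Gamma_{ij}$. Splitting $q$ into $q-\cQ q$ and $\cQ q$ gives $\E[(\hat\Gamma_{ij}-\Gamma_{ij})^2]\leq\varepsilon_n^2$. So $\hat\Gamma-\Gamma$ has operator norm $O_P(p\varepsilon_n)$. Next, for $\psi\in L^2(\pi)$, truncation at level $\|\psi\|\varepsilon_n^{-1/2}$ gives
\[
\E|I_n(\psi)-\langle\pi,\psi\rangle|\leq3\|\psi\|\varepsilon_n^{1/2}.
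\]
Since $\hat c_j=I_n(f_0\phi_j)-I_n(f_0)I_n(\phi_j)$, we get $|\hat c-c|=O_P(p\varepsilon_n^{1/2})$. Therefore
\[
\hat b-b=(\hat\Gamma+p^{-1}{\rm Id})^{-1}\big[\hat c-c-(\hat\Gamma-\Gamma)b\big]
=O_P\big(p^2\varepsilon_n^{1/2}+p^{5/2}\varepsilon_n\big)=o_P(p^{-1/2}).
\]
Thus \eqref{eq:dec} reduces to
\begin{equation}\label{eq:lin}
\hat I_n(f)=\langle\pi,f\rangle+I_n(g_*)+o_P(n^{-1/2}).
\end{equation}
Lemma \ref{le:lan} $(ii)$ with $w=1$, together with \eqref{eq:gstar}, gives the limit law and the risk. As $|c|\leq\sqrt p\,\|f_0\|$, the same bounds give $\hat b^\top\hat c-b^\top c\to0$ in probability. Finally $b^\top c=(G,D\psi_p)\to\|G\|^2$, which proves the last assertion.
\end{proof}

\section{The Boltzmann and Metropolis cases}
\label{sec:comp}

Let $\sigma(f)^2=\lim n\Var(I_n(f))\in[0,\infty]$. Part $(i)$ below rests on the comparison of Dirichlet forms used in \cite{lr} for a single proposal. The variance in part $(ii)$ was computed in \cite{dj}.

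\begin{prop}\label{pr:comp}$ $
\begin{itemize}
\item[$(i)$] For every rule, $\sigma_*(f)^2\leq\sigma(f)^2$. For $\kappa^M$ and $\kappa^B$, we have $\sigma(f)^2\leq2\sigma_*(f)^2+\Var_\pi(f)$, with equality for $\kappa^B$.
\item[$(ii)$] For $\kappa^B$, the asymptotic variance of the WR estimator $I_n(Bf)$ lies between $\sigma_*(f)^2$ and $2\sigma_*(f)^2$.
\end{itemize}
In both statements, the factor $2$ cannot be lowered, even for $\kappa^M$ in $(i)$.
\end{prop}

\begin{proof}
We have $\sigma(f)^2=\int\frac{1+\lambda}{1-\lambda}e_{f_0}(d\lambda)$, so \eqref{eq:spec} gives
\[
\sigma(f)^2+\|f_0\|^2=2\sup_\psi\{2(f_0,\psi)-\cE_P(\psi)\}.
\]
For every rule,
\begin{equation}\label{eq:two}
\cE_P(\psi)=\tfrac12\E\big[(D\psi(X_0,A_1)-D\psi(X_1,A_1))^2\big]\leq2\cE(\psi).
\end{equation}
Moreover $\cE_P\geq\cE$ for $\kappa^M$, and $\cE_P=\cE$ for $\kappa^B$. Comparing with \eqref{eq:sstar} gives $(i)$.

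For $\kappa^B$, the operator $P^B=\cQ B\cQ$ is nonnegative, so $e_{f_0}$ is carried by $[0,1]$, and
\begin{equation}\label{eq:specstar}
\sigma_*(f)^2=\int\frac\lambda{1-\lambda}\,e_{f_0}(d\lambda).
\end{equation}
The sequence $Bf(A_k)$ has covariance $(f_0,(P^B)^{j+1}f_0)$ at lag $j\geq0$. Its asymptotic variance is thus $\int\frac{\lambda(1+\lambda)}{1-\lambda}e_{f_0}(d\lambda)$, which gives $(ii)$.

For sharpness, take two states, $\pi=(1-\eta,\eta)$ with $\eta<1/2$, $\cQ(x,E)=\eta=1-\cQ(x,\{x\})$ and $\Var_\pi(f)=1$. Then $\sigma_*(f)^2=(1-\eta)/\eta$. The Metropolis variance is $2\sigma_*(f)^2-1$, and the variance in $(ii)$ is $(2-\eta)\sigma_*(f)^2$. Let $\eta\to0$.
\end{proof}

\begin{rem}\label{re:rev}
Suppose that $F-PF=f_0$ with $F\in L^2(\pi)$, and set
\[
g(x,A)=\sum_{y\in A}\kappa(x,A,y)F(y)-PF(x).
\]
By \cite[Theorem 3.4]{dj}, $\|g\|^2$ is the smallest variance in the family of control variates studied there. We have $\cQ g=0$ and $Bg=Bf_0$, so $(h,f_0)=(h-\cQ h,g)$ for all $h$. Then \eqref{eq:dual} gives $\|g\|^2\geq\sigma_*(f)^2$, with equality for $\kappa^B$. Once the best control variate of \cite{dj} is used, the Boltzmann rule is therefore the best of all rules, which reverses Peskun's comparison.
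\end{rem}

\section{Further results on fixed recycling formulas}
\label{sec:fixed}

The estimator \eqref{eq:est} learns its coefficients from the whole run. We now show that no fixed local formula can offer the same guarantee.

Fix $K\geq1$. In this section, a \emph{problem} is an instance on a finite set $E\subset\N$, together with a function $f$. We require that $\pi>0$, that the proposed sets have at most $K+1$ points, all of positive weight, and that $P^B$ be irreducible. A \emph{selection rule} assigns to each weighted set $(A,r_A)$ a kernel satisfying \eqref{eq:bal}, with positive off-diagonal entries. The record of step $k$ is
\[
W_k=(X_{k-1},A_k,r_{A_k},f|_{A_k},X_k).
\]
A \emph{formula} is any real function $\Phi$ of $m$ consecutive records, for some fixed $m$. It need not be linear in $f$, or continuous. It defines the estimator
\[
I_n^\Phi=\frac1n\sum_{k=1}^n\Phi_k,\qquad\Phi_k=\Phi(W_k,\dots,W_{k+m-1}).
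\]
Given a selection rule, $\Phi$ is \emph{consistent} if $I_n^\Phi\to\langle\pi,f\rangle$ a.s.\ on every problem. It is \emph{trivial} on a problem if $n(I^\Phi_n-I_n(f))$ is bounded there, uniformly over $n$ and over the possible trajectories.

\begin{theo}\label{th:fixed}
Let $\kappa$ be a selection rule and $\Phi$ a consistent formula which is not trivial on some problem. Then there is a problem with twice as many states on which the asymptotic variance of $I_n^\Phi$ under $\kappa$ is strictly larger than that of $I_n(f)$ under $\kappa^M$.

If $K=1$, a rule and a consistent formula are never worse than the plain Metropolis average if and only if the rule is $\kappa^M$ and the formula is trivial on every problem.
\end{theo}

\begin{proof}
\emph{An orthogonality relation.} Consider any problem, and write $\sigma[\cdot]^2$ for the asymptotic variance of an average along the chain with rule $\kappa$. We claim that
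\begin{equation}\label{eq:pyth}
\sigma[\Phi]^2=\sigma_*(f)^2+\sigma[\Phi-g_*]^2,
\end{equation}
where the $k$-th term of $\Phi-g_*$ is $\Phi_k-g_*(X_{k-1},A_k)$.

Here $G=DF^B$. Let $h$ be $BF^B$ minus its mean. Then $h-\cQ h=g_*$, and $(h,f_0)=(h,g_*)=\sigma_*(f)^2$. The instances \eqref{eq:pert} are problems with the same weights and the same possible records. By consistency and stationarity,
\[
\E_{th}\Big[\sum_{k=1}^n\Phi_k\Big]=n\langle\pi,f\rangle+nt\,\sigma_*(f)^2 .
\]
The left-hand side is a finite sum over trajectories. Differentiating at $t=0$ with the help of \eqref{eq:lr}, we get
\[
\Cov\Big(\sum_{k=1}^n\Phi_k,\ \cQ h(X_0)+\sum_{k=1}^{n+m-1}g_*(X_{k-1},A_k)\Big)=n\sigma_*(f)^2.
\]
The boundary terms contribute $O(\sqrt n)$. So the asymptotic covariance of $\Phi$ and $g_*$ is $\sigma_*(f)^2=\sigma[g_*]^2$, which proves \eqref{eq:pyth}.

\emph{A doubled problem.} Let $(E,\pi,\cQ,f)$ be a problem on which $\Phi$ is not trivial. Add a new state $x'$ for each $x\in E$. Define $\bar\pi(x)=\bar\pi(x')=\pi(x)/2$, $\bar f(x)=f(x)$, $\bar f(x')=-f(x)$, and
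\[
\bar\cQ(x,A)=\tfrac12\cQ(x,A)\ \text{ for }A\subset E,\qquad
\bar\cQ(x,\{x,x'\})=\bar\cQ(x',\{x,x'\})=\bar\cQ(x',\{x'\})=\tfrac12 .
\]
The subsets of $E$ keep their weights, the pairs $\{x,x'\}$ have equal weights, and $\bar f$ is centered. Let $\bar F=0$ on $E$ and $\bar F(x')=-2f(x)$. The Metropolis chain moves from $x$ to $x'$, and from $x'$ to $x$, with probability $1/2$. The Boltzmann chain does so with probability $1/4$. Hence $\bar F$ solves the Poisson equation of the first chain, and $2\bar F$ solves that of the second. As in Example \ref{ex:dj}, the plain Metropolis variance is
\[
2\langle\bar\pi,\bar f\bar F\rangle-\langle\bar\pi,\bar f^2\rangle=\sigma_*(\bar f)^2.
\]
Moreover $g_*=\bar f+2D\bar F$, so $g_*(x,A)=f(x)$ whenever $A\subset E$.

\emph{Conclusion.} Suppose that $\Phi$ is not worse than the plain Metropolis average on the doubled problem. By \eqref{eq:pyth}, $\sigma[\Phi-g_*]=0$ there. The windows $Z_k=(W_k,\dots,W_{k+m-1})$ form a finite irreducible Markov chain, and $\Phi-g_*$ is a centered function of $Z_k$. Solving its Poisson equation writes the sum of the first $n$ terms as $U(Z_1)-U(Z_{n+1})$ plus a martingale. The increments of this martingale have variance zero, so they vanish on every possible transition. The partial sums of $\Phi-g_*$ are therefore bounded over all possible trajectories.

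Every possible trajectory of the original problem is a possible trajectory of the doubled one, with the same records, and $g_*=f$ along it. So $\Phi$ is trivial on the original problem, a contradiction.

Last, let $K=1$, and suppose that $(\kappa,\Phi)$ is never worse than the plain Metropolis average. By the above, $\Phi$ is trivial on every problem. For a weighted pair $A=\{x,y\}$, take $E=A$, $\pi=r_A$, $\cQ(\cdot,A)=1$ and $f$ nonconstant. The variance $\sigma(f)^2$ is strictly decreasing in $\kappa(x,A,y)$, whose largest value allowed by \eqref{eq:bal} is $\kappa^M(x,A,y)$. Hence $\kappa=\kappa^M$. The converse is clear.
\end{proof}

\begin{rem}
Frenkel's variant runs the Metropolis chain and averages $\sum_y\kappa'(X_{k-1},A_k,y)f(y)$, where $\kappa'$ is another selection rule. Its comparison with $I_n(f)$ was left open in \cite[Section 6.2]{dj}. This formula is consistent by \eqref{eq:bal}. It is not trivial on the two-point problem above when the weights are unequal, since the chain can stay at the heavier point for any number of steps. So, for every $\kappa'$, it is sometimes worse than $I_n(f)$. For $\kappa'=\kappa^B$ it is exact on that two-point problem, while $\sigma(f)>0$. Neither inequality holds in general.
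\end{rem}

\section{Further results on general algorithms}
\label{sec:all}

We return to the setting of Section \ref{sec:main}, and we drop the requirement that the algorithm samples $\pi$. Define
\[
\sop(f)=\sup\big\{(h,f_0)\;;\ h\text{ bounded},\ v_h\leq1\ \pi\text{-a.e.}\big\}.
\]

A \emph{bias} is a measurable function $w$ on $E$, bounded above and below by positive constants. The instance $(w\pi/\langle\pi,w\rangle,\cQ)$ has weights $r_A^w$ proportional to $w\,r_A$, which can be computed from $r_A$. Its Boltzmann chain satisfies \eqref{eq:irr}, because its kernel at $x$ dominates $P(x,\cdot)$ in the sense of absolute continuity, for a.e.\ $x$. The \emph{umbrella algorithm} $T^w$ runs this chain from $X_0$ and returns
\[
T_n^w=\hat I_n(f/w)\big/\hat I_n(1/w).
\]
Here $\hat I_n$ is built with the weights $r^w$, and $p_n$ is as in Theorem \ref{th:main} for the biased chain. Set
\[
V(w)=\langle\pi,w\rangle\,\sup_h\big\{2(h,f_0)-\langle\pi,wv_h\rangle\big\}.
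\]

\begin{theo}\label{th:all}
Assume that $\sigma_*(f)<\infty$.
\begin{itemize}
\item[$(i)$] Every algorithm satisfies $\cR(T)\geq\sop(f)^2$.
\item[$(ii)$] For every bias, $\cR(T^w)=V(w)$. Moreover $\inf_wV(w)=\sop(f)^2$.
\item[$(iii)$] There are algorithms $T^{(q)}$, $q\geq1$, which do not depend on the instance, such that $\cR(T^{(q)})\to\sop(f)^2$ as $q\to\infty$ whenever $P$ has a spectral gap.
\end{itemize}
\end{theo}

Let $\cS$ be the closure in $L^2(\mu)$ of $\{h-\cQ h;\ h\in L^2(N)\}$. By \eqref{eq:gstar}, $(h,f_0)=(h-\cQ h,g_*)$. The following lemma extends the definition of $\sop(f)$ to $\cS$.

\begin{lem}\label{le:trunc}
If $s\in\cS$ and $\cQ(s^2)\leq c^2$ $\pi$-a.e., with $c\geq0$, then $(s,g_*)\leq c\,\sop(f)$.
\end{lem}

\begin{proof}
Choose $h_m$ such that $h_m-\cQ h_m\to s$ in $L^2(\mu)$ and $\mu$-a.e., and let $a_m=\cQ h_m$. Both $(X_{k-1},A_k)$ and $(X_k,A_k)$ have law $\mu$, so $a_m(X_k)-a_m(X_{k-1})$ converges a.s. Hence $a_m(X_k)-a_m(X_0)$ converges a.s.\ for every $k$. By \eqref{eq:irr}, there is $x_0$ such that $a_m-a_m(x_0)$ converges $\pi$-a.e.\ to a finite function $a$. Then $h_m-a_m(x_0)$ converges $N$-a.e.\ to a finite function $h$, and $s=h-a$.

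Since $\cQ s=0$, for a.e.\ $x$ the function $h$ has mean $a(x)$ and variance at most $c^2$ under $\cQ(x,\cdot)$. Let $h^M=\max(-M,\min(h,M))$. Both $h^M$ and $h-h^M$ are $1$-Lipschitz functions of $h$, so their variances under $\cQ(x,\cdot)$ are at most $c^2$. The second variance tends to $0$ as $M\to\infty$. By dominated convergence, $h^M-\cQ h^M\to s$ in $L^2(\mu)$. Thus $(s,g_*)=\lim_M(h^M,f_0)\leq c\,\sop(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
Proof of $(i)$. The law of each $x_k$ is absolutely continuous with respect to $\pi$. This follows by induction: the law of $A_k$ is then absolutely continuous with respect to $N$, and $r_A$ gives no mass to a given $\pi$-null set for $N$-a.e.\ $A$. So if $v_h\leq1$ a.e., then $v_h(x_k)\leq1$ a.s. Apply Lemma \ref{le:lan} $(i)$ with $J=1$.

Proof of $(ii)$. We may assume that $\langle\pi,w\rangle=1$. The function $f_0/w$ is centered under $w\pi$. By \eqref{eq:dual}, its optimal variance for the biased instance is $V(w)$, which is at most $\sigma_*(f)^2/\inf w$. Lemma \ref{le:dual} and \eqref{eq:lin}, applied to the biased instance, give a function $g^w$ such that
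\[
\cQ g^w=0,\qquad B(wg^w)=Bf_0,\qquad(wg^w,g^w)=V(w),
\]
and $\hat I_n(f_0/w)=I_n(g^w)+o_P(n^{-1/2})$. This expansion, Lemma \ref{le:flux} (in probability) and the ergodic theorem remain valid when $X_0$ has law $\pi$ instead of $w\pi$, since the two laws are equivalent.

For the bounded function $1/w$, we have $|\hat b|=O(p^{3/2})$. So $\hat I_n(1/w)=I_n(1/w)+O_P(p^2n^{-1/2})$, which tends to $1$. By linearity, $T_n^w-\langle\pi,f\rangle=\hat I_n(f_0/w)/\hat I_n(1/w)$. Lemma \ref{le:lan} $(ii)$ now gives $\cR(T^w)=V(w)$. In particular $V(w)\geq\sop(f)^2$.

For the reverse inequality, fix $\delta\in(0,1)$. For $s\in\cS$ and $\rho$ a bounded probability density with respect to $\pi$, set
\[
\Lambda(s,\rho)=2(s,g_*)-\delta\|s\|^2-(1-\delta)(\rho s,s).
\]
Then $V(\delta+(1-\delta)\rho)=\sup_{s\in\cS}\Lambda(s,\rho)$. We have $\Lambda(0,\rho)=0$, and $\Lambda(s,\rho)<0$ if $\|s\|>2\sigma_*(f)/\delta$. So we can restrict $s$ to a closed ball of $\cS$, which is convex and weakly compact. The function $\Lambda$ is concave and weakly upper semicontinuous in $s$, and affine in $\rho$. Under these conditions, Fan's minimax theorem \cite[Theorem 2]{fan} gives $\inf_\rho\max_s\Lambda=\max_s\inf_\rho\Lambda$.

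For a given $s$, let $c^2$ be the essential supremum of $\cQ(s^2)$, which equals $\sup_\rho(\rho s,s)$. If $c=\infty$, then $\inf_\rho\Lambda(s,\rho)=-\infty$. Otherwise, Lemma \ref{le:trunc} gives
\[
\inf_\rho\Lambda(s,\rho)\leq2c\,\sop(f)-(1-\delta)c^2\leq\frac{\sop(f)^2}{1-\delta}.
\]
Hence $\inf_wV(w)\leq\sop(f)^2/(1-\delta)$. Let $\delta\to0$.

Proof of $(iii)$. Let $w_1,w_2,\dots$ be the simple functions with positive rational values on a countable generating algebra. We first check that $\inf_jV(w_j)=\sop(f)^2$. Take a bias $w$ with $\langle\pi,w\rangle=1$, and set $g=wg^w$. Since $(h,f_0)=(h-\cQ h,g)$, completing the square gives $V(w_j)\leq\langle\pi,w_j\rangle(g/w_j,g)$. Choose a sequence of $w_j$'s tending to $w$ in $L^1(\pi)$, with common positive lower and upper bounds. The right-hand side then tends to $(g/w,g)=V(w)$.

By \eqref{eq:two}, $P^B$ has a spectral gap. So does each biased Boltzmann chain, because its Dirichlet form $\inf_h\int(\psi-h)^2w\,d\mu$ and its variance are comparable with the unbiased ones. We can therefore always take $p_n=\lceil\log n\rceil$, and every square integrable function has a finite optimal variance.

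The algorithm $T^{(q)}$ first runs $T^{w_j}$ from $X_0$ for $m=\lfloor\sqrt n\rfloor$ steps, for each $j\leq q$, and computes from this run
\[
\hat V_j=\hat\sigma_m\big((f-T_m^{w_j})/w_j\big)^2\big/I_m(1/w_j)^2.
\]
Since $\hat\sigma_m(\cdot)^2$ is a quadratic form, Theorem \ref{th:main} and polarization give $\hat V_j\to V(w_j)$ in probability. The algorithm then draws $\eta$ uniformly in $(0,1/q)$, and selects the smallest index $\hat\jmath$ such that $\hat V_{\hat\jmath}\leq\min_{i\leq q}\hat V_i+\eta$. It spends the remaining $n-qm$ steps on a new run of $T^{w_{\hat\jmath}}$ from $X_0$.

For all but finitely many values of $\eta$, the index $\hat\jmath$ equals a deterministic index $j(\eta)$ with probability tending to $1$, and $V(w_{j(\eta)})\leq\min_{i\leq q}V(w_i)+1/q$. The same holds uniformly over $|t|\leq n^{-1/2}$, because by \eqref{eq:lr} the likelihood ratio of the $qm=o(n)$ preliminary steps tends to $1$. The loss in \eqref{eq:risk} is bounded, and the proof of Lemma \ref{le:lan} $(ii)$ shows that its expectation for $T^{w_{j(\eta)}}$ converges uniformly in $t$. Integrating over $\eta$, we get $\cR(T^{(q)})\leq\min_{i\leq q}V(w_i)+1/q$. With $(i)$, this ends the proof.
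\end{proof}

\begin{rem}
Apply Proposition \ref{pr:comp} $(ii)$ to the biased instance. In the stationary regime, the ratio of the ordinary WR estimators of $f/w$ and $1/w$ has asymptotic variance at most $2V(w)$. So a suitably biased Boltzmann chain, with Frenkel's recycling and no fitted control variate, is within a factor arbitrarily close to two of every algorithm.
\end{rem}

\begin{rem}
The best variance of weighted ensemble averages with kernel $P$ is $\langle\pi,\Var_{P(x,\cdot)}(F)^{1/2}\rangle^2$, under the ergodicity assumptions of \cite{was}. With $g$ as in Remark \ref{re:rev}, the Cauchy-Schwarz and Jensen inequalities give
\[
\sop(f)\leq\langle\pi,\cQ(g^2)^{1/2}\rangle\leq\langle\pi,\Var_{P(x,\cdot)}(F)^{1/2}\rangle .
\]
Hence, for a Metropolis-Hastings kernel, any gain obtained by such splitting can be approached with a single biased chain.
\end{rem}

\section{Other remarks}
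\label{sec:other}

\subsection{About known proposal kernels}
The perturbations \eqref{eq:pert} change the proposal kernel, which the user often knows. We show that the same bound holds when this kernel and the reference measure are known and only the problem posed to the sampler is unknown, provided that the state space may be large compared with $n$.

Let $E$ be finite. Let $Q$ be an irreducible and aperiodic proposal matrix, reversible for a probability $\lambda$, and let $\pi$ be proportional to $e^{-H}\lambda$. We use the single-proposal Metropolis algorithm, whose Hastings ratio is $e^{H(x)-H(y)}$.

\begin{prop}\label{pr:known}
Let $\eta>0$. For every large enough $n$, there are a finite set, an irreducible proposal matrix $\mathbf Q$ on it, reversible for a probability $\boldsymbol\lambda$, and a finite family of pairs of functions $(H_c,f_c)$, with the following properties. Let $\boldsymbol\pi_c$ be proportional to $e^{-H_c}\boldsymbol\lambda$.
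\begin{itemize}
\item[i)] For every $c$, the optimal variance of $f_c$ for $(\boldsymbol\pi_c,\mathbf Q)$ is within $\eta$ of $\sigma_*(f)^2$.
\item[ii)] Let $T$ be any estimator which knows $\mathbf Q$, $\boldsymbol\lambda$ and the family, and which observes $n$ steps of the stationary Metropolis run, with the values of $H_c$ and $f_c$ at all visited and proposed states. Then
\[
\max_c\ n\,\E_c\big[(T-\langle\boldsymbol\pi_c,f_c\rangle)^2\big]\geq\sigma_*(f)^2-\eta .
\]
\end{itemize}
\end{prop}

\begin{proof}
For a given $h$, the instance \eqref{eq:pert} has a proposal matrix $Q_t$ which is reversible for $\lambda_t\propto(1+t\cQ h)\lambda$, and its target is $\pi_t\propto e^{-H}\lambda_t$. By \eqref{eq:lam} and the proof of Theorem \ref{th:main} $(i)$, we can choose $h$, $M$ and a finite set $I$ with the following property. For large $n$, every randomized estimator based on the run on $E$ has expected loss $\min(M,n(T-\langle\pi_t,f\rangle)^2)$ at least $\sigma_*(f)^2-\eta/2$ for some $t\in\Theta=I/\sqrt n$.

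Take the state space $E^{\Theta\times\{1,\dots,L\}}$. Let $\mathbf Q$ and $\boldsymbol\lambda$ be the products whose factors of index $(t,j)$ are $Q_t$ and $\lambda_t$. For $c=(t,j)$, let $H_c$ and $f_c$ be $H$ and $f$ applied to coordinate $c$. Then coordinate $c$ of the Metropolis chain is the Metropolis chain of $(\pi_t,Q_t)$, and likewise for the Boltzmann chain. Since $t\to0$ as $n\to\infty$, this gives i).

Let $\omega$ be the trajectory of coordinate $c$, including its proposals and the sequence $a$ of acceptance decisions. Given $\omega$, the other coordinates are independent. The trajectory $\omega_{s,i}$ of coordinate $(s,i)$ starts from $\lambda_s$, draws its proposals from $Q_s$, and moves when $a$ says so. Call its law $q_s(\cdot|a)$. The data of $T$ are a function of $\omega$ and $(\omega_{s,i})_{s,i}$.

Fix $t$ and choose $j$ uniformly. Compare the law of $(\omega,(\omega_{s,i}))$ with the law under which $\omega$ is a run of $(\pi_t,Q_t)$ and \emph{all} the $\omega_{s,i}$ are then drawn independently from $q_s(\cdot|a)$. The density of the first law with respect to the second is
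\[
\frac1L\sum_{j=1}^L\frac{\ind_{\{\omega_{t,j}=\omega\}}}{q_t(\omega|a)}.
\]
There are finitely many $\omega$ and $t$, so this density tends to $1$ in $L^1$ as $L\to\infty$, uniformly in $t$. Under the second law, the $\omega_{s,i}$ can be simulated from $\omega$ without knowing $t$. Thus $T$ defines a randomized estimator based on the run on $E$. For $L$ large, its expected loss at each $t$ exceeds the average over $j$ of the expected loss of $T$ at $(t,j)$ by at most $\eta/2$. This gives ii).
\end{proof}

The dimension of this state space is exponential in $n$. The proposition rules out gains which are uniform over state spaces, and says nothing against methods which exploit the structure of a particular one.

\subsection{About the number of proposals}
By \eqref{eq:specstar}, the supremum of $\sigma_*(f)^2$ over the functions of variance one is $1/{\rm Gap}(P^B)-1$. Pozza and Zanella \cite[Corollary 1]{pz} proved that the spectral gap of a reversible chain with $K$ proposals is at most $K$ times that of the Metropolis chain whose single proposal is the average of the $K$ proposal laws. Their result concerns the chain alone. By Theorem \ref{th:main}, this bound, like any upper bound on ${\rm Gap}(P^B)$, also limits every black-box use of the rejected proposals.

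\end{document}
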